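\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\E{\mathbb E}\def\PP{\mathcal P}\def\eps{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Almost all even values are monochromatic sums]
{Almost all even values of $\lfloor\alpha(n)\rfloor$ are monochromatic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\to+\infty$ be a Hardy field function of polynomial growth such that
$\fl{\alpha(n)}$ is even infinitely often. Bergelson, Pan and
Rodr\'iguez-Mart\'in proved that, for each finite coloring of $\N$, the equation
$x+y=\fl{\alpha(n)}$ has a monochromatic solution $x\ne y$ for \emph{some} $n$.
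We show that, if $\alpha$ grows at least linearly, it has one for \emph{every}
$n$ with $\fl{\alpha(n)}$ even, outside a set of upper Banach density zero. This
follows from a finite theorem which is uniform over all real polynomials of a
given degree, and which also covers $kx+ly$. In addition, we determine the
functions $\alpha$ for which the partition problem, and the superlinear $\alpha$
for which the density problem, can always be solved in primes $x,y$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The \emph{upper Banach density} of a set $A\subseteq\N=\{1,2,\dots\}$ is
\[
d^*(A):=\lim_{H\to\infty}\sup_{N\ge0}\frac{|A\cap(N,N+H]|}{H}.
\]
Given a coloring of $\N$, a \emph{monochromatic sum} is a sum of two distinct
integers of the same color. Erd\H os, S\'ark\"ozy and S\'os \cite{ESS} settled a
conjecture of Roth by proving that, for each finite coloring, almost all even
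numbers are monochromatic sums. They also asked about values of polynomials.
Khalfalah and Szemer\'edi \cite{KS} showed that if $p\in\Z[x]$ tends to $+\infty$
and takes an even value, then some $p(n)$ is a monochromatic sum. Li and Pan
\cite{LP} obtained versions in which $n$, or all of $x,y,n$, are prime.

Bergelson, Pan and Rodr\'iguez-Mart\'in extended the Khalfalah--Szemer\'edi
theorem to \emph{sub-polynomials}. These are the functions of at most polynomial
growth which lie in a Hardy field, that is, in a field of germs at $+\infty$
closed under differentiation. Examples are $x^{5/2}$, $\pi x^3$ and
$x^2+\log\log x$.

\begin{theorem}[{\cite[Theorem 1.3]{BPR}}]\label{old}
Let $\alpha\to+\infty$ be a sub-polynomial such that $\fl{\alpha(n)}$ is even for
infinitely many $n$. Then, in each finite coloring of $\N$, some
$\fl{\alpha(n)}$ is a monochromatic sum.
\end{theorem}

Our main result replaces ``some'' by ``almost all''. Thus the theorem of
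Erd\H os, S\'ark\"ozy and S\'os remains true inside each of these sparse
sequences.

\begin{theorem}\label{main}
Let $\alpha$ be a sub-polynomial with
\begin{equation}\label{growth}
\lim_{x\to+\infty}\alpha(x)/x\in(0,+\infty].
\end{equation}
For each finite coloring of $\N$,
\[
d^*\bigl(\{n:\fl{\alpha(n)}\text{ is even and is not a monochromatic sum}\}\bigr)=0.
\]
\end{theorem}

For instance, almost all even squares are monochromatic sums; we have not found
even this case in the literature. Previously, a set of good $n$ of positive upper
density was obtained under condition \eqref{far} below
\cite[Remark 1.13]{BPR}. If $\alpha\to+\infty$ and \eqref{growth} fails, then
$\fl{\alpha(n)}$ takes all large integer values, and one is back in the setting
of \cite{ESS}. We recover Theorem \ref{old} in Remark \ref{recover}.

We prove a more precise statement. Fix nonzero integers $k,l$ with $k+l>0$. For a
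given coloring, let $R(a)$ be the number of pairs of distinct $x,y\in\N$ of the
same color with $kx+ly=a$. Coloring by residues modulo $k+l$ gives $R(a)=0$ unless
$k+l$ divides $a$. We call $a\in\N$ \emph{exceptional} if $k+l$ divides $a$ and
yet $R(a)=0$.

\begin{theorem}\label{precise}
Let $\alpha$ be a sub-polynomial satisfying \eqref{growth}, let $\N$ be finitely
colored, and let $\mathcal E=\{n:\fl{\alpha(n)}\text{ is exceptional}\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d^*(\mathcal E)=0$.
\item There is $H$ such that, for all large $N$, the set
$\mathcal E\cap[N,N+N^{2/3}]$ contains no $H$-term arithmetic progression.
Moreover, $|\mathcal E\cap[1,N]|\ll N\exp(-(\log\log N)^{c_0})$ for some $c_0>0$.
\item $\mathcal E$ has relative density zero in the set $\PP$ of primes.
\item For each $\eps>0$ there is $\eta>0$ such that the $n$ with
$(k+l)\mid\fl{\alpha(n)}$ and $R(\fl{\alpha(n)})<\eta\alpha(n)$ have upper
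density at most $\eps$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is part (i) with $k=l=1$. For other coefficients, the
solvability of $kx+ly=\fl{\alpha(n)}$ is proved in
\cite[Theorems 1.14 and 1.15]{BPR} only under \eqref{far}, which excludes integer
polynomials. Parts (i)--(iii) come from the following finite statement, in which
nothing depends on the coefficients of the polynomial.

\begin{theorem}\label{uniform}
Let $r,d\in\N$, $\delta>0$ and $H\ge H_0(r,d,\delta,k,l)$. For each $r$-coloring
of $\N$ and each $P\in\R[x]$ of degree at most $d$, the set
$\{\fl{P(1)},\dots,\fl{P(H)}\}$ contains at most $\delta H$ exceptional numbers.
\end{theorem}

The proofs in \cite{LP,BPR} find an arithmetic progression in which the sequence
has only small nontrivial Fourier coefficients, and then use one dense color
class. We use all the colors, and need only an upper bound for the \emph{additive
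energy}
\[
E_s(T):=|\{(t_1,\dots,t_{2s})\in T^{2s}:t_1+\dots+t_s=t_{s+1}+\dots+t_{2s}\}|.
\]
Unlike Fourier uniformity, such a bound passes to dense subsets. It can therefore
be applied to the set of exceptions itself. In the integers our criterion reads
as follows.

\begin{theorem}\label{energy}
For $r,s\in\N$ and $K\ge1$ there is $\kappa=\kappa(r,s,K,k,l)>0$ with the
following property. If $M\in\N$ and $T\subseteq[M,2M]\cap\N$ satisfies
$E_s(T)\le K|T|^{2s}/M$, then for each $r$-coloring of $\N$,
\[
\sum_{t\in T}R\bigl((k+l)t\bigr)\ge(\kappa M-1)|T|.
\]
\end{theorem}

We next consider prime summands. Both classification theorems of \cite{BPR}
(Theorems 1.3 and 1.8 there) have exact counterparts.

\begin{theorem}\label{primecolor}
For a sub-polynomial $\alpha\to+\infty$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $W\in\N$ there are infinitely many $n$ such that
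$\fl{\alpha(n)}/2$ is an integer coprime to $W$.
\item For each finite coloring of $\PP$, some $\fl{\alpha(n)}$ is a sum of two
distinct primes of the same color.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{primedense}
Let $\alpha\to+\infty$ be a sub-polynomial such that
\begin{equation}\label{far}
\frac{|\alpha(x)-\gamma p(x)|}{\log x}\to+\infty
\qquad\text{for all }\gamma\in\R,\ p\in\Q[x].
\end{equation}
Let $A_1,A_2\subseteq\PP$ satisfy
$\limsup_Y\min_i|A_i\cap[1,Y]|/|\PP\cap[1,Y]|>0$. Then $x+y=\fl{\alpha(n)}$ for
some $n$ and some distinct $x\in A_1$, $y\in A_2$.

Conversely, if $\alpha$ is a sub-polynomial with $\alpha(x)/x\to+\infty$ for
which \eqref{far} fails, then there is $A\subseteq\PP$ of positive relative upper
density such that $A+A$ contains no $\fl{\alpha(n)}$.
\end{theorem}

The first assertion is proved in \cite[Theorem 1.19]{BPR} under the stronger
assumption that $|\alpha-p|$ outgrows every power of $\log x$ for every
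\emph{real} polynomial $p$.

\subsection*{Structure of the paper}
Section \ref{prelim} contains estimates for sub-polynomials. Section \ref{ramsey}
gives the main argument and proves Theorem \ref{energy}. Theorems \ref{precise}
and \ref{uniform} are proved in Section \ref{proofs}, and Theorems
\ref{primecolor} and \ref{primedense} in Section \ref{primes}. Section
\ref{remarks} contains remarks, a further application, and the questions that we
could not settle.

\section{Notation and preliminaries on sub-polynomials}\label{prelim}

We write $[H]=\{1,\dots,H\}$ and $e(x)=e^{2\pi ix}$, and $\E$ denotes an average.
The relation $f\prec g$ means $f/g\to0$. Implied constants may depend on
$\alpha,k,l,r,d,s$.

Each Hardy field extends to one containing $\R$, $\log x$ and all real powers of
$x$, and each element of a Hardy field is eventually monotone; see
\cite[Section 2]{BPR} and the references there. Hence the limits to which we
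apply L'H\^opital's rule exist. The \emph{degree} of $f$ is
$\deg f=\lim\log|f(x)|/\log x$.

\begin{lemma}\label{hardy}
Let $\alpha$ be a sub-polynomial satisfying \eqref{growth}, let
$c=\deg\alpha\ge1$, and let $m$ be the least integer with $\alpha(x)\ll x^m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x\alpha'(x)/\alpha(x)\to c$. In particular
$\alpha(2x)/\alpha(x)\to2^c$ and $\alpha'(x)\asymp\alpha(x)/x\gg1$, so
$\fl{\alpha(n)}$ takes each value $O(1)$ times.
\item There is $d\ge\max(3,m)$ such that, for all large $N$, the Taylor
polynomial of $\alpha$ of degree $d$ at $N$ is within $1$ of $\alpha$ on
$[N,N+N^{2/3}]$.
\item $|\alpha^{(j)}(x)|=x^{c-j+o(1)}$ for $1\le j\le m$, and
$\alpha^{(m)}(x)\ll1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is L'H\^opital's rule for $\log\alpha(x)/\log x$. If $f$ is a Hardy field
function with $f\prec x^a$ and $a\ne0$, then $f'\prec x^{a-1}$, since otherwise
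integration gives $|f|\gg x^a$. Take a non-integer $a>c$ and an integer $d\ge3a$.
Then $\alpha^{(d+1)}\prec x^{a-d-1}$, and Taylor's formula gives (b).

Finally, $\alpha\succ x^{m-1}$ gives $\alpha^{(j)}\to+\infty$ for $j<m$.
Differentiating a sub-polynomial that tends to $+\infty$ lowers its degree by one
\cite[Lemma 2.2]{BPR}. Also $\lim\alpha^{(m)}(x)=m!\lim\alpha(x)/x^m$. This proves
(c).
\end{proof}

We need Vinogradov's mean value theorem without the factor $H^\eps$.

\begin{lemma}\label{vino}
Let $d\ge3$, $s\ge d^2+d+1$ and $D=d(d+1)/2$. Uniformly in $v\in\Z^d$, the system
\begin{equation}\label{system}
\sum_{i=1}^s(h_i^j-h_{s+i}^j)=v_j\qquad(1\le j\le d)
\end{equation}
has $O(H^{2s-D})$ solutions in $[H]^{2s}$.
\end{lemma}

\begin{proof}
For $v=0$ see \cite[Theorem 1.2]{Woo}. By orthogonality, $v=0$ has the most
solutions.
\end{proof}

\begin{lemma}\label{moment}
Let $\alpha,d$ be as in Lemma \ref{hardy}, and let $s\ge d^2+d+1$. For large
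$N\in\N$,
\[
\int_0^1\Bigl|\sum_{N<n\le2N}e(\theta\fl{\alpha(n)})\Bigr|^{2s}d\theta
\ll\frac{N^{2s}}{\alpha(N)}.
\]
\end{lemma}

\begin{proof}
The integral counts the solutions in $(N,2N]$ of
\begin{equation}\label{eq}
\sum_{i=1}^s\bigl(\fl{\alpha(n_i)}-\fl{\alpha(n_{s+i})}\bigr)=0.
\end{equation}
Put $H=\fl{N^{2/3}}$ and cover $(N,2N]$ by $O(N/H)$ consecutive blocks $N_0+[H]$.
We first count solutions $n_i=N_0+h_i$ in a single block. Let
$\beta_j=\alpha^{(j)}(N_0)/j!$, and define $v$ by \eqref{system}. By Lemma
\ref{hardy}(b),
\[
|v_j|\le sH^j,\qquad|\beta_1v_1+\dots+\beta_dv_d|\le4s.
\]
For $j\le m$ we have $|\beta_j|H^j=N^{c-j/3+o(1)}$, and $c-m/3>0$ because
$m\le c+1$. Choose $v_{m+1},\dots,v_d$ freely, and then $v_1,\dots,v_m$ in this
order. For $j<m$, the earlier choices confine $\beta_jv_j$ to an interval of
length $O(|\beta_{j+1}|H^{j+1})$. Since
$|\beta_{j+1}/\beta_j|H^{j+1}\ge N^{1/3-o(1)}$, there are
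$O(|\beta_{j+1}/\beta_j|H^{j+1})$ choices for $v_j$. Since $\beta_m\ll1$, there
are $O(1/|\beta_m|)$ choices for $v_m$. The product telescopes, leaving
$O(H^{D-1}/\beta_1)$ vectors $v$. By Lemma \ref{vino}, the block contains
$O(H^{2s-1}/\alpha'(N))$ solutions.

By H\"older's inequality, the same bound holds when each $n_i$ is confined to a
block of its own. By Lemma \ref{hardy}(a) and \eqref{eq}, the blocks of
$n_1,\dots,n_{2s-1}$ leave $O(1)$ choices for the block of $n_{2s}$. The total is
therefore $O(N^{2s-1}/\alpha'(N))=O(N^{2s}/\alpha(N))$.
\end{proof}

\section{A Ramsey-theoretic approach}\label{ramsey}

Fix $s\in\N$, and put $\lambda=(k+l)/k$ and $\rho=-l/k$. Then $\lambda+\rho=1$,
and $kx+ly=(k+l)t$ is equivalent to $x=\lambda t+\rho y$. For a subset $T$ of an
abelian group on which multiplication by $k$ is invertible, define
\[
T^\sharp=\Bigl\{t_*+\lambda\sum_{i=0}^{2s}\rho^i(t_i-t_*):
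t_*,t_0,\dots,t_{2s}\in T\Bigr\}\supseteq T.
\]
If $S$ is a nonempty subset of a finite abelian group $G$ and $\xi$ is a
character of $G$, put $\mu_S(\xi)=\E_{t\in S}\xi(t)$. By orthogonality,
\begin{equation}\label{orth}
\sum_\xi|\mu_S(\xi)|^{2s}=|G|\,E_s(S)/|S|^{2s}.
\end{equation}

\begin{theorem}\label{group}
For $r,s\in\N$ and $K\ge1$ there is $\kappa_0=\kappa_0(r,s,K)>0$ with the
following property. Let $G$ be a finite abelian group of order coprime to
$kl(k+l)$, and let $T\subseteq G$ be nonempty with $E_s(T)\le K|T|^{2s}/|G|$. If
$r$ subsets of $G$ cover $T^\sharp$, then one of them, $A$, satisfies
\[
\E_{t\in T}\E_{y\in G}\,1_A(\lambda t+\rho y)1_A(y)\ge\kappa_0.
\]
\end{theorem}

The proof combines two classical ideas. The unbounded chromatic number of the
shift graphs of Erd\H os and Hajnal \cite{EH} gives monochromatic pairs which
solve the equation up to an error $u$. Localization along the large spectrum, as
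in Bogolyubov's method, makes $u$ an almost period, so that it can be removed.

\begin{proof}
By Ramsey's theorem there is $L=L(r,s)$ such that each $r$-coloring of the
$(2s+1)$-element subsets of $[L]$ has a homogeneous set of size $2s+2$. Let
$\eta^{-1}=r\binom L{2s+2}$.

\emph{Step 1: localization.} Starting from $\delta_1=1$, define
\begin{gather*}
K_j=K\delta_j^{-2s},\qquad\eps_j=\frac{\eta}{2\sqrt{K_j}},\qquad
D_j=jK_j(2/\eps_j)^{2s},\\
\delta_{j+1}=\delta_j\lceil2\pi/\eps_j\rceil^{-D_j}.
\end{gather*}
These numbers depend only on $r,s,K$. We construct
$T=T_1\supseteq\dots\supseteq T_L$ with $|T_j|\ge\delta_j|T|$. Suppose that
$T_1,\dots,T_j$ are given. Since $E_s(T_i)\le E_s(T)$, \eqref{orth} gives
\begin{equation}\label{Kj}
\sum_\xi|\mu_{T_i}(\xi)|^{2s}\le K_j\qquad(i\le j).
\end{equation}
The same holds for the images of $T_i$ under automorphisms of $G$, such as
multiplication by $\lambda\rho^a$. Hence the set
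\[
\Gamma_j=\{\xi:|\mu_{\lambda T_i}(\xi)|>\eps_j/2\text{ for some }i\le j\}
\]
has at most $D_j$ elements. Cut the unit circle into $\lceil2\pi/\eps_j\rceil$
equal arcs. The pigeonhole principle gives $T_{j+1}\subseteq T_j$ with
$|T_{j+1}|\ge\delta_{j+1}|T|$ and
\begin{equation}\label{local}
\bigl|\xi\bigl(\lambda\rho^{2s+1}(t-t')\bigr)-1\bigr|\le\eps_j
\qquad(\xi\in\Gamma_j,\ t,t'\in T_{j+1}).
\end{equation}

\emph{Step 2: approximate solutions.} Fix $t_*\in T_L$, and choose $t_j\in T_j$,
for $j\in[L]$, independently and uniformly. For
$J=\{j_0<\dots<j_{2s}\}\subseteq[L]$, let
\[
X_J=t_*+\lambda\sum_{i=0}^{2s}\rho^i(t_{j_i}-t_*)\in T^\sharp.
\]
Color $J$ by the first of the $r$ sets that contains $X_J$. Every outcome has a
homogeneous set of size $2s+2$. So we may fix indices $j_0<\dots<j_{2s+1}$ and one
of the sets, $A$, such that
\[
\mathbb P(X_J\in A,\ X_{J'}\in A)\ge\eta,
\]
where $J=\{j_0,\dots,j_{2s}\}$ and $J'=\{j_1,\dots,j_{2s+1}\}$. Put $j=j_{2s}$ and
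\[
Z=t_*+\lambda\sum_{i=1}^{2s}\rho^{i-1}(t_{j_i}-t_*),\qquad
u=\lambda\rho^{2s}(t_{j_{2s+1}}-t_*).
\]
Then $X_J=\lambda t_{j_0}+\rho Z$ and $X_{J'}=Z+u$, and $t_{j_0},Z,u$ are
independent. With $g(y)=\E_{t\in T_{j_0}}1_A(\lambda t+\rho y)$, we obtain
\begin{equation}\label{approx}
\E\bigl[g(Z)1_A(Z+u)\bigr]\ge\eta.
\end{equation}

\emph{Step 3: removing the error.} Up to a constant, $Z$ is a sum of $2s$
independent variables. Fourier inversion, H\"older's inequality and \eqref{Kj}
give
\begin{equation}\label{flat}
\mathbb P(Z=y)\le\frac1{|G|}\sum_\xi\prod_{i=1}^{2s}
|\mu_{\lambda\rho^{i-1}T_{j_i}}(\xi)|\le\frac{K_j}{|G|}\qquad(y\in G).
\end{equation}
By independence, $Z+u$ obeys the same bound. Writing $1_A=\sum_\xi c_\xi\xi$, we
have
\[
g(y+u)-g(y)=\sum_\xi c_\xi\,\mu_{\lambda T_{j_0}}(\xi)
\bigl(\xi(\rho u)-1\bigr)\xi(\rho y).
\]
Both $t_{j_{2s+1}}$ and $t_*$ lie in $T_{j+1}$. Thus
$|\mu_{\lambda T_{j_0}}(\xi)(\xi(\rho u)-1)|\le\eps_j$ for all $\xi$: use
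\eqref{local} if $\xi\in\Gamma_j$, and the definition of $\Gamma_j$ otherwise. By
Parseval's identity, $\E_{y\in G}|g(y+u)-g(y)|^2\le\eps_j^2$ for each value of
$u$. So \eqref{flat} and the Cauchy--Schwarz inequality give
\[
\E|g(Z+u)-g(Z)|\le\eps_j\sqrt{K_j}=\eta/2.
\]
Together with \eqref{approx}, this yields
\[
\frac\eta2\le\E\bigl[g(Z+u)1_A(Z+u)\bigr]\le K_j\,\E_{y\in G}\,g(y)1_A(y).
\]
Since $|T_{j_0}|\ge\delta_L|T|$, we may take $\kappa_0=\eta\delta_L/(2K_L)$.
\end{proof}

We now pass to lattices. Put
\[
B_0=1+|\lambda|\sum_{i=0}^{2s}|\rho|^i,\qquad B=\max\bigl(s,(|k|+|l|)B_0\bigr).
\]
If $T\subseteq\Z^n\subseteq\Q^n$ has diameter at most $\Delta$ in some seminorm,
then each point of $T^\sharp$ is within $B_0\Delta$ of each point of $T$. If the
points of $T$ are congruent modulo $k^{2s+1}$, then $T^\sharp\subseteq\Z^n$.

\begin{corollary}\label{lattice}
Fix a norm on $\R^n$. Let $T\subseteq\Z^n$ be a nonempty set of diameter at most
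$1$ whose points are congruent modulo $k^{2s+1}$. Let $\Lambda\le\Z^n$ have finite
index $q$ coprime to $kl(k+l)$, and no nonzero vector of norm at most $B$. Suppose
that $E_s(T)\le K|T|^{2s}/q$. Then, for each $r$-coloring of $T^\sharp$, there are
at least $\kappa_0q|T|$ triples $(x,y,t)\in T^\sharp\times T^\sharp\times T$ such
that $x,y$ have the same color and $kx+ly=(k+l)t$.
\end{corollary}

\begin{proof}
The projection to $G=\Z^n/\Lambda$ is injective on $T^\sharp$, because
$2B_0\le B$. It commutes with the operation $\sharp$, and it preserves $E_s(T)$,
because $s\le B$. Theorem \ref{group}, applied to the images of the color classes,
gives at least $\kappa_0q|T|$ triples with $k(x-t)+l(y-t)\in\Lambda$. This vector
has norm at most $B$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
We may assume that $T$ is nonempty. Choose $T'\subseteq T$ with $|T'|\gg|T|$,
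lying in one class modulo $k^{2s+1}$ and in an interval of length $M/(2B)$. Then
$(T')^\sharp\subseteq[M/2,3M]\cap\N$. Choose $q$ coprime to $kl(k+l)$ with
$M<q\ll M$, so that $E_s(T')\ll K|T'|^{2s}/q$. Apply Corollary \ref{lattice} to
$T'$, with the norm $2B|x|/M$ and $\Lambda=q\Z$. At most $|T|$ of the resulting
triples have $x=y$.
\end{proof}

\section{Proofs of Theorems \ref{precise} and \ref{uniform}}\label{proofs}

The values in Theorem \ref{uniform} may be spread over an arbitrarily long
interval, so Theorem \ref{energy} does not apply to them. We lift them to the
moment curve, where the size of the coefficients plays no role.

\begin{proof}[Proof of Theorem \ref{uniform}]
We may assume that $d\ge3$. Let $s=d^2+d+1$ and $D=d(d+1)/2$. Constants in this
proof depend only on $r,d,\delta,k,l$. Suppose that the conclusion fails for a
large $H$. Then there is $I\subseteq[H]$ with $|I|>\delta H$ such that the numbers
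$\fl{P(h)}=(k+l)t_h$, $h\in I$, are distinct and exceptional. Write
\[
P_1(x)=\frac{P(x)}{k+l}=\sum_{j=0}^d\beta_jx^j,\qquad\text{so that}\qquad
|t_h-P_1(h)|\le1.
\]

\emph{Step 1: values of nearly equal size.} Let $\tau\ge1$ be a median of the
$t_h$. At least $\delta H/2$ indices have $t_h\le\tau$, and among them we can find
$d+1$ at mutual distances at least $\delta H/(4d)$. Lagrange interpolation at
these points gives $P_1\ll\tau$ on $[1,H]$. Hence at least $\delta H/2$ indices
satisfy $\tau\le t_h\ll\tau$. By the pigeonhole principle, there is
$I'\subseteq I$ with $|I'|\gg H$ on which $h$ and $t_h$ are constant modulo
$k^{2s+1}$, and on which $t_h$ lies in a subinterval of $[\tau,\infty)$ of length
$\tau/(2B)$.

\emph{Step 2: the lift.} Let
\[
T=\{(h,h^2,\dots,h^d,t_h):h\in I'\}\subseteq\Z^{d+1}.
\]
This set has diameter at most $1$ in the norm
\[
\|v\|=\max\Bigl(\frac{|v_1|}{H},\dots,\frac{|v_d|}{H^d},\
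\frac12\Bigl|v_{d+1}-\sum_{j=1}^d\beta_jv_j\Bigr|\Bigr).
\]
Choose integers $q_j$ coprime to $kl(k+l)$, with $BH^j<q_j\ll H^j$ for $j\le d$
and $2B<q_{d+1}\ll1$. The lattice $\Lambda=\prod_jq_j\Z$ has index $q\asymp H^D$.
If $v\in\Lambda$ and $\|v\|\le B$, then $v_1=\dots=v_d=0$, hence
$|v_{d+1}|\le2B$, and so $v=0$. By Lemma \ref{vino},
\[
E_s(T)\ll H^{2s-D}\ll|T|^{2s}/q.
\]
By Step 1, the last coordinate of each point of $T^\sharp$ is an integer which is
at least $\tau/2>0$. Give the point the color of this integer. Corollary
\ref{lattice} provides $\gg H^D|T|$ triples $(x,y,t)$ with $x,y$ of the same color
and $kx+ly=(k+l)t$.

\emph{Step 3: trivial solutions.} Since every $(k+l)t_h$ is exceptional, the last
coordinates of $x,y,t$ coincide in each of these triples. A triple is determined
by $t$ and $v=y-t$, where $\|v\|\le B$ and $v_{d+1}=0$. Thus
\[
|v_j|\le BH^j\quad(1\le j\le d),\qquad|\beta_1v_1+\dots+\beta_dv_d|\le2B.
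\]
The $t_h$ are more than $\delta H$ distinct integers, so
$\sum_{j\ge1}|\beta_j|H^j\ge\delta H-3$. Hence $|\beta_j|\gg H^{1-j}$ for some
$j\ge1$. Once the other coordinates are fixed, $v_j$ has at most
$1+4B/|\beta_j|\ll H^{j-1}$ possible values. There are therefore only
$O(H^{D-1}|T|)$ triples, a contradiction for large $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Let $N$ be large and let $n_1<\dots<n_H$ be an arithmetic progression in
$[N,N+N^{2/3}]$. By Lemma \ref{hardy}(b), there is a polynomial $P$ of degree at
most $d$ with $\fl{\alpha(n_h)}-\fl{P(h)}\in\{-1,0,1\}$ for all $h$. Apply Theorem
\ref{uniform} to $P-1$, $P$ and $P+1$, and recall that $\fl{\alpha(n)}$ takes each
value $O(1)$ times. We find that only $o(H)$ of the $n_h$ belong to $\mathcal E$
as $H\to\infty$, uniformly in $N$ and in the progression. This proves (i) and the
first assertion of (ii).

We may take $H\ge5$ in (ii). By \cite{LSS}, a subset of $[Y]$ with no $H$-term
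progression has $O(Y\exp(-(\log\log Y)^{c_H}))$ elements, where $c_H>0$. Covering
$[N^{1/2},N]$ by intervals of length $N^{1/3}$ gives the bound in (ii).

Tao and Ziegler \cite{TZ} proved that, for fixed $H$ and $\delta>0$ and large $N$,
each subset of $\PP\cap[N]$ of relative density at least $\delta$ contains an
$H$-term progression with difference less than $N^{1/4}$. By (ii), the set
$\mathcal E\cap[N^{1/2},N]$ contains no such progression. This proves (iii).

For (iv), suppose that $(N,2N]$ contains more than $\eps N/2$ of the integers in
question. By Lemma \ref{hardy}(a), the corresponding numbers
$\fl{\alpha(n)}/(k+l)$ include a set $T\subseteq[M,2M]$ with $M\asymp\alpha(N)$
and $|T|\gg\eps N$. By Lemma \ref{moment}, $E_s(T)\ll\eps^{-2s}|T|^{2s}/M$. For
large $N$, Theorem \ref{energy} gives $t\in T$ with
$R((k+l)t)\gg_\eps\alpha(N)$, which is impossible if $\eta$ is small enough.
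Summing over $N=2^j$ proves (iv).
\end{proof}

\section{Sums of two primes}\label{primes}

In this section $k=l=1$. For coprime $0\le b<Q$, let
\[
\nu(n)=\frac{\varphi(Q)}Q\log(b+Qn)\,1_\PP(b+Qn).
\]
We use two known estimates, valid when $Y\in\N$ is large in terms of $Q$. First,
let $0\le f\le\nu$, $\tau>2$ and $F(\theta)=\sum_{n\le Y}f(n)e(n\theta)$. Then
\begin{equation}\label{restr}
\int_0^1|F(\theta)|^\tau d\theta\ll_\tau Y^{\tau-1},\qquad
\sum_{a=1}^Y|F(a/Y)|^\tau\ll_\tau Y^\tau,
\end{equation}
with constants independent of $Q$ and $b$. The first bound is the restriction
theorem of Bourgain and Green \cite[Theorem 2.1]{Gre}. The second follows from it
by the Marcinkiewicz--Zygmund inequality, as in \cite[Lemma 6.6]{Gre}. Next, the
major and minor arc estimates of \cite[Section 4]{Gre} give, uniformly in
$a\in\Z$,
\begin{equation}\label{decay}
\bigl|\E_{n\in[Y]}(\nu(n)-1)e(an/Y)\bigr|\le
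\max_{q>1,\ (q,Q)=1}\frac1{\varphi(q)}+o_{Y\to\infty}(1).
\end{equation}

If $1\prec\alpha\prec x$, then $\fl{\alpha(n)}$ takes all large values, and
Theorems \ref{primecolor} and \ref{primedense} are trivial. So we assume
\eqref{growth}. If \eqref{far} fails, we may then write
\begin{equation}\label{near}
\alpha=\gamma p+\psi,\qquad\psi(x)\ll\log x,\qquad\psi'(x)\ll1/x,
\end{equation}
where $\gamma>0$, and $p\in\Z[x]$ has degree $m\ge1$, positive leading coefficient
and $p(0)=0$.

\subsection{Proof of Theorem \ref{primedense}}
Assume \eqref{far}. Changing $\alpha$ on a bounded interval, we may suppose that
$\alpha,\alpha'>0$ on $[1,\infty)$; the count below shows that boundedly many $n$
do not matter. Put $X=\alpha(N)$ and
\[
\Delta(\theta)=\sum_{1\le n<N}\alpha'(n)e(\theta\fl{\alpha(n)})
-\sum_{1\le a<X}e(\theta a).
\]
By \cite[Theorem 4.1 and Remark 1.9]{BPR}, condition \eqref{far} implies
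$\|\Delta\|_\infty=o(X)$. By Lemma \ref{moment} and orthogonality, the terms with
$2^j<n\le2^{j+1}$ contribute $O(\alpha(2^j)^{1-1/(2s)})$ to the $L^{2s}$ norm.
These bounds grow geometrically, and the second sum has norm $O(X^{1-1/(2s)})$.
Hence $\|\Delta\|_{2s}\ll X^{1-1/(2s)}$, and so
\[
\|\Delta\|_{4s}\le\|\Delta\|_\infty^{1/2}\|\Delta\|_{2s}^{1/2}=o(X^{1-1/(4s)}).
\]
Let $f_i(x)=1_{A_i}(x)\log x$ for $x<X/2$, and $f_i(x)=0$ otherwise. Since
$\alpha(N+1)/\alpha(N)\to1$, there are arbitrarily large $N$ with
$\sum_xf_i(x)\gg X$ for both $i$. H\"older's inequality and \eqref{restr}, with
$Q=1$ and $\tau=8s/(4s-1)$, give
\[
\sum_{n<N}\alpha'(n)\sum_{x+y=\fl{\alpha(n)}}f_1(x)f_2(y)
=\sum_{x,y}f_1(x)f_2(y)+o(X^2)\gg X^2.
\]
The terms with $x=y$ contribute $O(X\log^2X)$, which proves the first assertion.

For the converse we have \eqref{near} with $m\ge2$. Let $q\equiv1\pmod m$ be a
large prime. By Hermite's criterion, $p$ does not permute $\Z/q\Z$. Wan's theorem
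\cite{Wan} says that a non-permutation polynomial of degree $m$ takes at most
$q-(q-1)/m$ values modulo $q$. Multiplying many such primes, we find for each
$\eps>0$ a modulus $Q$ modulo which $p$ takes at most $\eps\varphi(Q)$ values.

For large $Y$, the function $\psi$ varies by $O(1)$ over the $n$ with
$\fl{\alpha(n)}\in[2Y,4Y]$. Modulo $\gamma Q$, these values $\fl{\alpha(n)}$
therefore lie in a union $V$ of at most $\eps\varphi(Q)$ intervals of length
$O(1)$. Fix a small $\eps$. If $\gamma$ is irrational, choose an interval $I$ of
length $1$ such that $I+I$ misses $V$ modulo $\gamma Q$; by Vinogradov's theorem,
the primes are equidistributed modulo $\gamma Q$. If $\gamma=a/a'$ with
$a,a'\in\N$, then the values occupy $O(\eps\varphi(Q))$ classes modulo $aQ$, so
they miss $2u$ for some reduced class $u$.

In both cases we obtain $A_Y\subseteq\PP\cap[Y,2Y]$, with $|A_Y|\gg Y/\log Y$, such
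that $A_Y+A_Y$ contains no $\fl{\alpha(n)}$. Take a rapidly increasing sequence
$(Y_j)$. Delete from $A_{Y_j}$ the $O(Y_{j-1}Y_j^{1/2})$ elements $x$ for which
$x+y=\fl{\alpha(n)}$ for some $n$ and some $y\le2Y_{j-1}$. The union of the
remaining sets is the required $A$. \qed

\subsection{A version of Theorem \ref{energy} for the primes}
We combine Theorem \ref{group} with Green's transference argument \cite{Gre}.

\begin{lemma}\label{transfer}
For all $r,s,K$ there is $W\in\N$ with the following property. Let $Q$ be a
multiple of $W$, let $0\le b<Q$ be coprime to $Q$, and let $M\in\N$ be large in
terms of $Q,r,s,K$. Let $T\subseteq[M,2M]\cap\N$ be nonempty, with
$E_s(T)\le K|T|^{2s}/M$. Then each $r$-coloring of $\PP$ has two distinct primes
of the same color whose sum is $2(b+Qt)$ for some $t\in T$.
\end{lemma}

\begin{proof}
After passing to a subset and enlarging $K$, we may assume that $T$ has diameter
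at most $M/(2B)$. Then $T^\sharp\subseteq[M/2,3M]$. Let $Y=8M+1$ and identify $[Y]$
with $G=\Z/Y\Z$. This does not change $E_s(T)$, so
$\sum_\xi|\mu_{2T}(\xi)|^{2s}\le9K$, where $2T=\{2t:t\in T\}$. Write
$\widehat f(\xi)=\E_Gf\overline\xi$. Let $f_i$ be the restriction of $\nu$ to those
$n\le4M$ for which $b+Qn$ is a prime of color $i$.

Let $0<\eps<1/10$ be small in terms of $r,s,K$. Let $\Gamma$ consist of the
character $u\mapsto e(u/Y)$ and all $\xi$ with $|\mu_{2T}(\xi)|>\eps$, and put
\begin{gather*}
U=\{u\in G:|\xi(u)-1|\le\eps\text{ for all }\xi\in\Gamma\},\\
g_i(n)=\E_{u,u'\in U}f_i(n+u+u').
\end{gather*}
The set $U$ is symmetric and is contained in $(-M/4,M/4)$ modulo $Y$. Since
$|\Gamma|\le1+9K\eps^{-2s}$, the pigeonhole principle gives $|U|\ge\sigma Y$ with
$\sigma=\sigma(\eps,s,K)>0$. Thus $\mu_U$ is real and
$\sum_\xi\mu_U(\xi)^2\le1/\sigma$.

Let $W$ be the product of all primes up to a bound so large that the right side
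of \eqref{decay} is less than $\sigma/2$ for large $Y$. For $n\in[M/2,3M]$,
\[
\sum_ig_i(n)=\E_{u,u'\in U}\nu(n+u+u')
=\sum_\xi\widehat\nu(\xi)\mu_U(\xi)^2\xi(n)\ge\frac12.
\]
So the sets $\{g_i\ge1/(2r)\}$ cover $T^\sharp$. Define
\[
\Phi(f)=\E_{t\in T}\E_{y\in G}f(2t-y)f(y)=\sum_\xi\widehat f(\xi)^2\mu_{2T}(\xi).
\]
By Theorem \ref{group}, some $i$ has $\Phi(g_i)\ge\kappa_0/(4r^2)$, where
$\kappa_0=\kappa_0(r,s,9K)$.

Now $\Phi(f_i)-\Phi(g_i)=\sum_\xi\widehat f_i(\xi)^2w(\xi)$, where
$w=\mu_{2T}(1-\mu_U^4)$. We have $|w|\le\min(4\eps,|\mu_{2T}|)$, so
$\sum_\xi|w(\xi)|^{4s}\le9K(4\eps)^{2s}$. By H\"older's inequality and
\eqref{restr} with $\tau=8s/(4s-1)$, the difference is $O_{s,K}(\eps^{1/2})$. Hence
$\Phi(f_i)\ge\kappa_0/(8r^2)$ if $\eps$ was chosen small enough.

The terms with $y=t$ contribute $o(1)$ to $\Phi(f_i)$. So there are distinct $x,y$
in the support of $f_i$ and $t\in T$ with $x+y\equiv2t\pmod Y$. Both sides lie in
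$[1,8M]$, so they are equal. The primes $b+Qx$ and $b+Qy$ are as required.
\end{proof}

\subsection{Proof of Theorem \ref{primecolor}}
Suppose that (i) fails for some $W$. Color the primes by their classes modulo
$2W$, but give each prime below a large bound a color of its own. If $x\ne y$ have
the same color, then $(x+y)/2$ is a large integer coprime to $W$. So (ii) fails.

Now assume (i). If \eqref{far} holds, apply Theorem \ref{primedense} to a color
class of positive relative upper density. Otherwise we have \eqref{near}. Fix
$\eta\in(0,1)$ such that $\psi$ varies by less than $1/4$ on $[N,(1+\eta)N]$ for
large $N$. Let $d$ be given by Lemma \ref{hardy} for $p$, and let $s=d^2+d+2$.

By Lemma \ref{transfer} and dyadic pigeonholing, it suffices to find, for each
$W\ge2$, a multiple $Q$ of $W$ with the following property. For arbitrarily large
$M$ there are $0\le b<Q$ coprime to $Q$ and a nonempty set $T$ of integers
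$t\asymp M$ such that each $2(b+Qt)$ is a value of $\fl{\alpha(n)}$, and
\begin{equation}\label{goal}
E_s(T)\ll|T|^{2s}/M.
\end{equation}
Here and below, implied constants without subscripts are independent of $W$.

\emph{Case 1: $\gamma=a/a'$ with $a,a'\in\N$.} Replace $W$ by a multiple which is
divisible by $2aa'$ and by the leading coefficient of $p$. We claim that there is
$n_0$ such that, for arbitrarily large real $H$,
\begin{equation}\label{exact}
\fl{\alpha(n_0+2a'Wh)}=2t_0+\gamma\bigl(p(n_0+2a'Wh)-p(n_0)\bigr)
\end{equation}
for all integers $h\in[H,(1+\eta)H]$, where $t_0=t_0(H)=O_W(\log H)$ is an integer
coprime to $W$. If $\psi$ has a finite limit, then monotonicity shows that
$\fl{\alpha(n)}-\gamma p(n)$ eventually has period $a'$, and we take a large $n_0$
from (i). If $|\psi|\to\infty$, we take $n_0=0$ and choose $H$ with
$\psi(2a'WH)\equiv5/2\pmod{2W}$; then $t_0\equiv1\pmod W$.

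The right side of \eqref{exact} equals $2(t_0+QF(h))$, where $W\mid Q$ and
$F(h)=b_1h+\dots+b_mh^m$ has coprime integer coefficients with $b_m>0$. Comparing
leading coefficients shows that each prime factor of $Q$ divides $W$. So
$t_0=b+Qt_1$ with $0\le b<Q$ coprime to $Q$. Let
\[
T=\{t_1+F(h):h\in[H,(1+\eta)H]\cap\N\},\qquad M=b_mH^m.
\]
For large $H$ we have $|T|\gg H$, and all elements of $T$ are $\asymp M$.

Consider the $v\in\Z^d$ with $|v_j|\le s(2H)^j$ and $\sum_{j\le m}b_jv_j=0$. The
congruence $\sum_{j<m}b_jv_j\equiv0\pmod{b_m}$ defines a subgroup of index $b_m$,
and $v_m$ is determined by the other coordinates. So there are $O(H^{D-m}/b_m)$
such $v$ for large $H$. Lemma \ref{vino} now gives \eqref{goal}.

\emph{Case 2: $\gamma$ is irrational.} Take $Q=W$, $b=1$, $\zeta=\gamma/(2W)$ and
\[
I=\{n\in(N,(1+\eta)N]:\gamma p(n)+\psi(N)\in(9/4,11/4)+2W\Z\}.
\]
For $n\in I$ we have $\fl{\alpha(n)}=2(1+Wt_n)$ with $t_n\asymp M:=N^m/W$. Let
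$T=\{t_n:n\in I\}$. Since $\zeta p(n)$ is uniformly distributed modulo $1$, we have
$|T|\gg|I|\gg N/W$ for large $N$.

For a suitable real $z$, the Fej\'er kernel gives the majorant
\[
1_I(n)\ll\Bigl|\frac1W\sum_{j=1}^We\bigl(j(\zeta p(n)+z)\bigr)\Bigr|^2
=\sum_{|j|<W}c_je(j\zeta p(n)),\qquad|c_j|\le\frac1W.
\]
Each tuple counted by $E_s(T)$ comes from $n_i\in I$ with
$\sum_{i\le s}(p(n_i)-p(n_{s+i}))=O(1)$. Thus, by orthogonality,
\begin{equation}\label{fejer}
E_s(T)\ll W^{-2s}\int_0^1\Bigl(\sum_{|j|<W}|S_j(\theta)|\Bigr)^{2s}d\theta,
\end{equation}
where $S_j(\theta)=\sum_{N<n\le2N}e((\theta+j\zeta)p(n))$.

By Weyl's inequality in the form of \cite[Proposition 4.3]{GT}, if
$|S_j(\theta)|\ge W^{-s}N$, then $q(\theta+j\zeta)$ is within $O_W(N^{-m})$ of an
integer for some $1\le q\ll_W1$. Since $\zeta$ is irrational, for large $N$ and
each $\theta$ this happens for at most one $|j|<W$. Separating the largest term,
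we get
\[
\Bigl(\sum_{|j|<W}|S_j|\Bigr)^{2s}\ll
\sum_{|j|<W}\bigl(|S_j|^{2s}+N^2|S_j|^{2s-2}\bigr).
\]
By Lemma \ref{moment}, applied to $p$ with $s$ and with $s-1$, the integral in
\eqref{fejer} is $O(WN^{2s-m})$. This proves \eqref{goal}. \qed

\section{Some remarks and questions}\label{remarks}

\begin{remark}\label{recover}
To deduce Theorem \ref{old} from Theorem \ref{main}, we may assume
\eqref{growth}. We check that the set of $n$ with $\fl{\alpha(n)}$ even, if
infinite, has positive upper Banach density. This is clear if $\alpha(n)/2$ is
uniformly distributed modulo $1$. Otherwise, Boshernitzan's criterion
\cite[Theorem 1.3]{Bos} gives $\alpha=p+\psi$ with $p\in\Q[x]$, $p(0)=0$ and
$\psi\ll\log x$. If $\psi$ converges, the parity of $\fl{\alpha(n)}$ is eventually
periodic. If not, $\fl\psi$ is even on arbitrarily long intervals, while $p(n)$ is
an even integer on an infinite progression.
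\end{remark}

\begin{remark}
Exceptions do occur. A sequence with $a_{j+1}>2a_j$ contains no monochromatic sum
for a suitable $2$-coloring; see the proof of \cite[Lemma 6.3]{BPR}. Hence the set
in Theorem \ref{main} can be infinite whenever $\fl{\alpha(n)}$ is even infinitely
often. Interpolating the sequence $4^h$ also shows that $H_0$ in Theorem
\ref{uniform} must depend on $d$.
\end{remark}

The uniformity in Theorem \ref{uniform} has consequences outside Hardy fields. A
\emph{generalized polynomial} is a function built from real polynomials by sums,
products and floors, such as $n\fl{\sqrt2\,n}$.

\begin{corollary}
Let $g:\N\to\N$ be an injective generalized polynomial. For each finite coloring
of $\N$, we have $d^*(\{n:g(n)\text{ is exceptional}\})=0$.
\end{corollary}

\begin{proof}
For each generalized polynomial $f$ there is $d$ such that, for all $H$, each long
enough progression contains an $H$-term progression on which $f$ is a polynomial
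of degree at most $d$. Indeed, this property is preserved by sums and products.
For floors, use van der Waerden's theorem to make the fractional part of $f$ vary
by less than $2^{-d-1}$ on a subprogression. The differences of order $d+1$ of
$\fl f$ are then integers of absolute value less than $1$, so they vanish.

Now Theorem \ref{uniform} with $\delta=1/2$ bounds the length of the progressions
in our set, and Szemer\'edi's theorem completes the proof.
\end{proof}

We have not determined the true size of the exceptional set. The bound in Theorem
\ref{precise}(ii) improves with any better bound in Szemer\'edi's theorem, such as
the quasipolynomial one announced in \cite{OAI}. By Behrend's construction,
however, this route cannot give a power saving. We do not know whether
$|\mathcal E\cap[1,N]|\ll N^{1-\delta}$ for some $\delta>0$, as holds for
$\alpha(x)=x$ and $k=l=1$ by \cite{ESS}. Nor do we know whether the energy
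hypothesis of Theorem \ref{energy} can be weakened to $|T|\ge M^\eps$ if only one
solution is sought. That would mean that each finite coloring has only $M^{o(1)}$
exceptional numbers up to $M$.

\end{document}
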